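# Quantum State Estimation Under Relative Entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** An experimenter measures $n$ copies of an unknown state on $\mathbb C^d$ and is charged the quantum relative entropy between the state and her estimate. For $n\ge d^2$, the minimax risk is shown to equal $\frac{\lfloor d^2/4\rfloor}{n}\log\frac{n}{d^2}$, to within a universal constant times $d^2/n$. The risk is determined to the same accuracy for every spectrum, and one explicit strategy attains it without knowing the spectrum. For states of rank at most $r$, the number of copies needed for accuracy $\epsilon$ is of exact order $\frac{rd}{\epsilon}\log\frac{d}{r\epsilon}$. For arbitrary states measured adaptively, one copy at a time, it is of exact order $\frac{d^3}{\epsilon}\log\frac1\epsilon$. The proofs play sparse states against locally uniform estimates.

## I. Introduction

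Nature prepares $n$ copies of a quantum state $\rho$ on $\mathbb C^d$. An experimenter measures them and announces an estimate $\sigma$. Her loss is the relative entropy $D(\rho\|\sigma)=\operatorname{tr}\rho(\log\rho-\log\sigma)$, which bounds the excess log-loss of using $\sigma$ to predict any measurement on a further copy. She commits to a strategy first, and Nature then picks the least favorable state.

For a pmf on $d$ symbols, the minimax risk is $(1+o(1))(d-1)/(2n)$ [2]. Our main result is its quantum counterpart,
$$\frac{\lfloor d^2/4\rfloor}{n}\log\frac n{d^2}+O\Big(\frac{d^2}{n}\Big),\qquad n\ge d^2,$$
with an error term that is uniform in $d$. It follows from converse and achievability bounds that match for every spectrum. We also obtain the leading constant under a rank constraint, and the exact order for adaptive single-copy measurements.

The method has a parallel in the work of Nageswaran and Narayan [1] on distribution privacy. There, a pmf is estimated in divergence from responses that do not resolve the atoms of a partition. Once the estimator is made *locally uniform* on the atoms and kept away from zero by additive smoothing, its opponent needs only *sparse* pmfs. Against sparse pmfs, locally uniform estimators suffice in turn, and the value is expressed by the sizes of the atoms. A similar pairing appears here, with subspaces as atoms. The converse reduces an arbitrary estimate to locally uniform ones, and the achievability bound reduces an arbitrary state to a sparse one. The new feature is that the atoms must themselves be estimated, and some probability always leaks across their boundary.

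Ferrie and Blume-Kohout [3] studied the minimax relative entropy risk and showed that nonadaptive measurements incur risk of order at least $n^{-1/2}$. For qubits and general measurements, Acharya and Guţă [4] found the order $(\log n)/n$. In general dimension, Flammia and O'Donnell [5] showed that $\tilde O(rd/\epsilon)$ copies suffice, and $\tilde O(r^2d/\epsilon)$ with single-copy measurements; the tilde hides logarithmic factors. Their conversion from infidelity, applied to the optimal infidelity bound of [6], gives $O(\frac{rd}\epsilon\log\frac d\epsilon)$. The lower bounds inherited from other losses are $\Omega(rd/\epsilon)$ [7] and, for single-copy measurements with $r=d$, $\Omega(d^3/\epsilon)$ [8]. To our knowledge, neither the exact orders in general dimension nor the leading constant were known. The case $r=1$ can be computed from Hayashi's measurement [9], and we claim nothing new for it.

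Several of our tools are borrowed. The collective measurement is that of Pelecanos, Spilecki, Tang and Wright [6], which combines random purification [10] with [9]. Integration by parts on the group follows Wahl's lower bounds for principal subspaces [11]. The information bounds are versions of those of Yuen and Lax [12] and Gill and Massar [13]. Refining an estimate on successively smaller eigenvalues is an idea of [5], [8], and the accompanying concentration argument is that of [14].

Section II describes the model and the two reductions. Section III states the theorems, and Section IV proves them. Section V interprets the results and lists what remains open.

## II. Preliminaries and Sparse States

Throughout, $d\ge2$, logarithms are natural, and $c,C$ are positive universal constants that may change between occurrences. A scalar $s$ added to or compared with a matrix stands for $sI$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_2$. Spectra are ordered as $\alpha_1\ge\dots\ge\alpha_d$.

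**Definition 1.** A *strategy* $\mathcal S$ is a POVM on $(\mathbb C^d)^{\otimes n}$, with outcome $Y$, together with an estimate $\sigma_Y$. Its risk is $R(\mathcal S,\rho)=\mathbb E\,D(\rho\|\sigma_Y)$. It is *single-copy* if the copies are measured one after another, each by a POVM that may depend on earlier outcomes.

**Definition 2.** The minimax risks for a rank bound $r$ and for a spectrum $\alpha$ are
$$R_n(d,r)=\inf_{\mathcal S}\sup_{\operatorname{rank}\rho\le r}R(\mathcal S,\rho),\qquad R_n(\alpha)=\inf_{\mathcal S}\sup_{\operatorname{spec}\rho=\alpha}R(\mathcal S,\rho).$$
Restricting the first infimum to single-copy strategies defines $R_n^{(1)}(d,r)$.

*Remark*: In $R_n(\alpha)$ the experimenter knows the spectrum. Her classical counterpart knows a pmf up to a permutation [15].

**Definition 3.** A state is *$m$-sparse* if it equals $P/m$ for a projector $P$ of rank $m$. An estimate is *locally uniform* on the atoms $Q$ and $I-Q$, where $Q$ is a projector, if it has the form $uQ+v(I-Q)$.

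The loss of a locally uniform estimate depends on $Q$ only through the mass $\operatorname{tr}\rho Q$ and the size $\operatorname{tr}Q$. For $s>0$, define
$$\ell_s(\rho,Q)=\operatorname{tr}(\rho-s)_+-\operatorname{tr}(\rho-s)Q .$$
In an eigenbasis of $\rho$,
$$\ell_s(\rho,Q)=\sum_{\alpha_i>s}(\alpha_i-s)(1-Q_{ii})+\sum_{\alpha_j\le s}(s-\alpha_j)Q_{jj}.\tag{1}$$

The first reduction expresses the loss of any estimate through such two-atom losses.

**Lemma 1.** *Let $Q_s$ project onto the eigenvectors of $\sigma$ with eigenvalues above $s$. Then*
$$D(\rho\|\sigma)=\int_0^\infty\ell_s(\rho,Q_s)\,\frac{ds}s .$$

**Proof:** Let $(\alpha_i,u_i)$ and $(\beta_k,v_k)$ be the eigenpairs of $\rho$ and $\sigma$. Since $|u_i^\dagger v_k|^2$ is doubly stochastic,
$$D(\rho\|\sigma)=\sum_{i,k}|u_i^\dagger v_k|^2\Big(\alpha_i\log\frac{\alpha_i}{\beta_k}-\alpha_i+\beta_k\Big).$$
The bracket equals
$$\int_0^\infty\big[(\alpha_i-s)_+\mathbf 1\{\beta_k\le s\}+(s-\alpha_i)_+\mathbf 1\{\beta_k>s\}\big]\frac{ds}s .$$
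Summing over $k$ gives (1) under the integral. ∎

Our bounds are in terms of
$$\omega_n(\alpha)=\frac1n\sum_{i<j}\log\frac{n\alpha_i+d}{n\alpha_j+d}.$$
An $m$-sparse state has $\omega_n=\frac{m(d-m)}n\log(1+\frac n{md})$. The second reduction shows that no spectrum gives appreciably more.

**Lemma 2.** *If $\alpha$ has at most $r$ nonzero entries and $m=\min\{r,\lfloor d/2\rfloor\}$, then*
$$\omega_n(\alpha)\le\frac{m(d-m)}n\log\Big(1+\frac{2n}{md}\Big).$$

**Proof:** We have $n\omega_n(\alpha)=\sum_i(d+1-2i)\log(1+n\alpha_i/d)$. The terms with $i>m$ are nonpositive. The remaining weights are positive, at most $d$, and sum to $m(d-m)$. By Jensen's inequality, the sum is at most $m(d-m)\log(1+\frac n{m(d-m)})$. Finally, $d-m\ge d/2$. ∎

## III. Converse and Achievability Theorems

When Nature uses $m$-sparse states, we set $b=1$ for general strategies and $b=m$ for single-copy strategies.

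**Theorem 3 (converse).** *Let $n\ge1$.*

*(a) For every spectrum $\alpha$, $R_n(\alpha)\ge\omega_n(\alpha)-2d^2/n$.*

*(b) For $1\le m<d$, the risk of every strategy, averaged over a uniformly random $m$-sparse state, is at least*
$$\frac{m(d-m)}{n/b+4md}\,\log\Big(1+\frac{n/b+4md}{4m^2}\Big).$$

To describe the optimal strategy, let $\lambda$ range over the partitions of $n$ with at most $r$ rows. Let $\Pi_\lambda$ be the Schur–Weyl projector on $(\mathbb C^d)^{\otimes n}$, $f_\lambda$ the dimension of the corresponding representation of the symmetric group, and $s_\lambda$ the Schur polynomial. Let $\gamma$ be the law of a $d\times r$ matrix with independent standard complex Gaussian entries.

**Definition 4.** The strategy $\mathcal S_r$ measures with
$$\frac1{n!}\sum_\lambda\frac{f_\lambda}{s_\lambda(1^r)}\,\Pi_\lambda\,(VV^\dagger)^{\otimes n}\,\gamma(dV),\qquad V\in\mathbb C^{d\times r},\tag{2}$$
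completed by the projector $I-\sum_\lambda\Pi_\lambda$. With $W=VV^\dagger$, it reports
$$\sigma=\frac{W+r}{\operatorname{tr}W+rd}.$$
On the completing outcome it reports $I/d$.

The added term $r$ plays the part of the smoothing in [1]. It makes $\sigma$ uniform, within a factor $2$, on the subspace where $W\le r$.

**Theorem 4 (achievability).** *For all $n\ge1$, $1\le r\le d$, and every state $\rho$ of rank at most $r$ with spectrum $\alpha$,*
$$R(\mathcal S_r,\rho)\le\omega_n(\alpha)+\frac{rd}n\Big(\log\frac dr+C\Big).$$

*Remark*: Taking $r=d$ shows that $R_n(\alpha)=\omega_n(\alpha)+O(d^2/n)$ for every $\alpha$. Thus $\mathcal S_d$ is within $Cd^2/n$ of the best strategy that knows the spectrum.

**Corollary 5.** *Let $m=\min\{r,\lfloor d/2\rfloor\}$ and $n\ge md\log(ed/m)$. Then*
$$\Big|R_n(d,r)-\frac{m(d-m)}n\log\frac n{m^2}\Big|\le C\,\frac{md}n .$$
*In particular, for $n\ge d^2$,*
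$$\Big|R_n(d,d)-\frac{\lfloor d^2/4\rfloor}n\log\frac n{d^2}\Big|\le C\,\frac{d^2}n .$$

**Theorem 6.** *For $n\ge ed^3$,*
$$c\,\frac{d^3}n\log\frac n{d^3}\le R_n^{(1)}(d,d)\le C\,\frac{d^3}n\log\frac n{d^3}.$$

The logarithm is not caused by rare, large losses. Let $n_\epsilon(d,r)$ be the least $n$ for which some strategy achieves $D(\rho\|\sigma_Y)\le\epsilon$ with probability at least $1/2$, for every $\rho$ of rank at most $r$. Define $n_\epsilon^{(1)}(d,r)$ likewise for single-copy strategies.

**Theorem 7.** *For $\epsilon\le c$, up to universal constant factors,*
$$n_\epsilon(d,r)\asymp\frac{rd}\epsilon\log\frac d{r\epsilon},\qquad n^{(1)}_\epsilon(d,d)\asymp\frac{d^3}\epsilon\log\frac1\epsilon,\qquad n^{(1)}_\epsilon(d,r)\gtrsim\frac{r^2d}\epsilon\log\frac d{r\epsilon}.$$

## IV. Proofs of Theorems 3–7

### A. Technical Lemmas

The two lemmas below are proved in Appendix A.

Fix a strategy and a spectrum $\alpha$. Let $\Lambda=\operatorname{diag}(\alpha)$ and $\rho=U\Lambda U^\dagger$, with $U$ Haar distributed. For anti-Hermitian $X$, put $\partial_Xg=\frac d{dt}g(Ue^{tX})|_{t=0}$. Extend this complex-linearly to all matrices $X$, and write $\partial_{ij}$ when $X=e_je_i^\dagger$.

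**Lemma 8.** *For $\alpha_i>\alpha_j$ there is a number $F_{ij}\le n(\alpha_i-\alpha_j)^2/\alpha_i$ such that*
$$|\mathbb E\,\partial_{ij}g(U,Y)|^2\le F_{ij}\,\mathbb E|g(U,Y)|^2$$
*for every bounded $g$ with bounded continuous derivatives in $U$. For the $m$-sparse spectrum, $\sum_{i\le m}F_{ij}\le n/b$ for each $j>m$.*

**Lemma 9.** *Formula (2), with its completion, defines a POVM. Let $\rho=\Psi\Psi^\dagger$ with $\Psi\in\mathbb C^{d\times r}$. Then the completing outcome has probability zero, and $W$ is distributed as $VV^\dagger$ with*
$$V=\sqrt t\,\Psi+N,\qquad N=G-\operatorname{tr}(\Psi^\dagger G)\,\Psi .$$
*Here $G\sim\gamma$, and $t$ is independent of $G$ with density $t^ne^{-t}/n!$.*

### B. Proof of Theorem 3

Draw $\rho$ as in Lemma 8. Fix $s>0$, take $Q_s$ from Lemma 1, and set
$$T=U^\dagger Q_sU,\qquad q_i=\mathbb E\,T_{ii},\qquad\mathcal E_s=\mathbb E\,\ell_s(\rho,Q_s).$$
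The average risk is $\int_0^\infty\mathcal E_s\,ds/s$.

Since $T$ is a projector, both $T_{ii}$ and $1-T_{ii}$ are at least $\sum_{j\ne i}|T_{ij}|^2$. Hence, by (1),
$$\mathcal E_s\ge\sum_{\alpha_i>s\ge\alpha_j}(\alpha_i-\alpha_j)\,\mathbb E|T_{ij}|^2.\tag{3}$$
Also $\partial_XT=TX-XT$, so that $\partial_{ij}T_{ji}=T_{jj}-T_{ii}$. Lemma 8 gives
$$(q_i-q_j)^2\le F_{ij}\,\mathbb E|T_{ij}|^2.\tag{4}$$

*Part (a).* Consider the heavy atom $\mathcal H=\{i:\alpha_i\ge2s\}$ and the light atom $\mathcal L=\{j:\alpha_j\le s/2\}$. By (3), (4) and $x^2\ge2x-1$,
$$n\mathcal E_s\ge\sum_{i\in\mathcal H,\,j\in\mathcal L}(q_i-q_j)^2\ge|\mathcal H||\mathcal L|-2d\Big(\sum_{i\in\mathcal H}(1-q_i)+\sum_{j\in\mathcal L}q_j\Big).$$
By (1), the last bracket is at most $2\mathcal E_s/s$. Therefore
$$\frac{\mathcal E_s}s\ge\frac{|\mathcal H||\mathcal L|}{ns+4d}.$$
The pair $(i,j)$ is counted for $2\alpha_j\le s\le\alpha_i/2$. Its contribution to the integral is
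$$\frac1n\Big(\log\frac{n\alpha_i+8d}{4n\alpha_j+8d}\Big)_+\ge\frac1n\Big(\log\frac{n\alpha_i+d}{n\alpha_j+d}-\log8\Big).$$
Sum over $i<j$, and note that $\binom d2\log8\le2d^2$.

*Part (b).* Let $s\le1/(2m)$ and $\bar q=\frac1m\sum_{i\le m}q_i$. By (4), Lemma 8 and the Cauchy–Schwarz inequality,
$$\sum_{i\le m}\mathbb E|T_{ij}|^2\ge\frac{bm^2}n(\bar q-q_j)^2,\qquad j>m.$$
By (1), $\mathcal E_s=(1-ms)(1-\bar q)+s\sum_{j>m}q_j$. So $1-\bar q\le2\mathcal E_s$ and $\sum_{j>m}q_j\le\mathcal E_s/s$. Now (3) yields
$$\frac nb\,\mathcal E_s\ge m\sum_{j>m}\big[1-2(1-\bar q)-2q_j\big]\ge m(d-m)-4md\,\mathcal E_s-\frac{2m}s\,\mathcal E_s .$$
Thus
$$\frac{\mathcal E_s}s\ge\frac{m(d-m)}{(n/b+4md)s+2m},$$
and integration over $0<s\le1/(2m)$ gives the claim. ∎

### C. Proofs of Theorem 4 and Corollary 5

Use Lemma 9 in an eigenbasis of $\rho$, with $\Psi_{ik}=\sqrt{\alpha_i}\,\delta_{ik}$. In Steps 1–3, expectations are conditional on $t$. Put $A=t\rho$ and $\mu_i=t\alpha_i$, so that $\mu_i=0$ for $i>r$.

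*Step 1: Splitting the loss.* Since $\operatorname{tr}W=t+\|N\|_2^2$,
$$t\,D(\rho\|\sigma)=\operatorname{tr}A[\log A-\log(W+r)]+t\log\Big(1+\frac{\|N\|_2^2+rd}t\Big).$$
The last term has expectation at most $2rd$. Bound $\operatorname{tr}A\log A$ by $\operatorname{tr}A\log(A+d)$. The resolvent formula for the logarithm then bounds the first term by $I_1+I_2$, where
$$I_1=\int_r^d\operatorname{tr}A(W+s)^{-1}ds,\qquad I_2=\int_d^\infty\operatorname{tr}A\big[(W+s)^{-1}-(A+s)^{-1}\big]ds .$$

*Step 2: Levels below $d$.* As $V$ has rank at most $r$,
$$\operatorname{tr}A(W+s)^{-1}=\|(W+s)^{-1/2}(V-N)\|_2^2\le\big(\sqrt r+\|N\|_2/\sqrt s\big)^2 .$$
The expectation is at most $r+2r\sqrt{d/s}+rd/s$. Hence
$$\mathbb E\,I_1\le rd\log(d/r)+5rd.$$

*Step 3: Levels above $d$.* Let $\Delta=W-A$. The matrix $N$ is a circular Gaussian with covariance at most the identity, and $\mathbb E\Delta=\mathbb E\,NN^\dagger=r-\rho\ge0$.

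The part of $\Delta_{ij}$ that is linear in $N$ is $\sqrt{\mu_i}\,\overline{N_{ji}}+\sqrt{\mu_j}\,N_{ij}$. It has second moment at most $\mu_i+\mu_j$ and is uncorrelated with $(NN^\dagger)_{ij}$. By Wick's formula,
$$\mathbb E|(NN^\dagger)_{ij}|^2\le r^2\delta_{ij}+\operatorname{tr}\Sigma_i\Sigma_j,$$
where $\Sigma_i\le I_r$ is the covariance of row $i$. Consequently,
$$\mathbb E|\Delta_{ij}|^2\le\mu_i+\mu_j+r+r^2\delta_{ij}.\tag{5}$$

With $J=(A+s)^{-1}$, the resolvent identity reads
$$(W+s)^{-1}-J=-J\Delta J+J\Delta(W+s)^{-1}\Delta J .$$
The first term contributes nonpositively to $\mathbb E\,I_2$, because $\mathbb E\Delta\ge0$. For the second, the triangle inequality gives, for every vector $x$,
$$\sqrt{x^\dagger(A+s)x}\le\sqrt{x^\dagger(W+s)x}+\|N\|\,\|x\| .$$
It follows that $(W+s)^{-1}\le(1+\|N\|/\sqrt s)^2J$.

We use two standard Gaussian bounds. First, $\mathbb E\|N\|^4\le Cd^2$ [16]. Second, $\mathbb E|\Delta_{ij}|^4\le C(\mathbb E|\Delta_{ij}|^2)^2$, since $\Delta_{ij}$ is a polynomial of degree two [17]. By the Cauchy–Schwarz inequality and (5),
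$$\mathbb E\,I_2\le\sum_{i\le r}\sum_{j\le d}\int_d^\infty\Big(1+C\sqrt{\frac ds}\Big)\frac{\mu_i(\mu_i+\mu_j+r+r^2\delta_{ij})}{(\mu_i+s)^2(\mu_j+s)}\,ds .$$

The terms containing $r^2\delta_{ij}$ total at most $Cr^3\int_d^\infty s^{-2}ds\le Crd$. For the others, $r\le s$ gives
$$\frac{\mu_i(\mu_i+\mu_j+r)}{(\mu_i+s)^2(\mu_j+s)}\le\Big(\frac1{\mu_j+s}-\frac1{\mu_i+s}\Big)_++\frac{2\mu_i}{(\mu_i+s)^2}.$$
The right side integrates to at most $\big(\log\frac{\mu_i+d}{\mu_j+d}\big)_++2$. It is also at most $2/s$, so its integral against $\sqrt{d/s}$ is at most $4$. Thus
$$\mathbb E\,I_2\le h(t)+Crd,\qquad h(t)=\sum_{i<j}\log\frac{t\alpha_i+d}{t\alpha_j+d}.$$

*Step 4: Averaging over $t$.* We have shown that
$$\mathbb E[D(\rho\|\sigma)\mid t]\le\frac{h(t)+rd\log(d/r)+Crd}t .$$
Now $\mathbb E[1/t]=1/n$, and $\mathbb E[h(t)/t]=\mathbb E\,h(t')/n$, where $t'$ is a gamma variable with mean $n$. Each summand of $h$ is concave, because $\alpha_i\ge\alpha_j$. So $\mathbb E\,h(t')\le h(n)=n\omega_n(\alpha)$, which proves Theorem 4. ∎

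For Corollary 5, note that $m\le r\le3m$ and
$$rd\log(d/r)\le m(d-m)\log(d/m)+rd.$$
Theorem 4, Lemma 2 and $n\ge md$ then give
$$R_n(d,r)\le\frac{m(d-m)}n\log\frac{3n}{m^2}+C\,\frac{md}n .$$

In the other direction, put $\theta=\log(n/m^2)>0$. The assumption on $n$ implies $md\,\theta/n\le2$. By Theorem 3(b),
$$R_n(d,r)\ge\frac{m(d-m)}{n+4md}(\theta-\log4)\ge\frac{m(d-m)}n\,\theta-(8+\log4)\frac{md}n .$$
The case $r=d$ follows because $md\log(ed/m)\le d^2$ and $2\le d/m\le3$. ∎

### D. Proof of Theorem 6

The lower bound is Theorem 3(b) with $b=m=\lfloor d/2\rfloor$.

For the upper bound, let $\kappa=\log(n/d^3)\ge1$, and let $C_1$ be a large constant. If $n<C_1d(d+\kappa)$, report $I/d$. The loss is then at most $\log d\le Cd^3\kappa/n$.

Otherwise, let $K\ge0$ be the largest integer with $C_1d(d+\kappa)2^K\le n$, and set $s=2^{-K}$. Then
$$e^{-\kappa}\le ds\le Cd^3\kappa/n.\tag{6}$$

*Step 1: A coarse estimate.* Appendix B gives a single-copy procedure that uses at most $n/2$ copies. It either aborts or returns a matrix $A$ with $s/2\le A\le4$. With probability at least $1-Ke^{-3(d+\kappa)}$, it returns an $A$ satisfying
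$$A/2\le\rho+s\le2A.\tag{7}$$
If it aborts, we report $I/d$.

*Step 2: An unbiased estimate.* Work in an eigenbasis of $A$, with eigenvalues $a_i$. Measure $\lfloor n/4\rfloor$ fresh copies in this basis to estimate the diagonal of $\rho$. Measure as many again with the POVM
$$\frac{(e_i+\zeta e_j)(e_i+\zeta e_j)^\dagger}{4(d-1)},\qquad i<j,\quad\zeta^4=1 .$$
The variable that equals $(d-1)\bar\zeta$ on outcome $(i,j,\zeta)$, and zero on all other pairs, has mean $\rho_{ij}$ and second moment $(d-1)(\rho_{ii}+\rho_{jj})$. Averaging gives a Hermitian $\check\rho$ such that, when (7) holds,
$$\mathbb E|\check\rho_{ij}-\rho_{ij}|^2\le Cd(a_i+a_j)/n.$$

*Step 3: Projection.* For Hermitian $X$, define
$$\|X\|_A^2=\int_0^\infty\operatorname{tr}\big[X(A+u)^{-1}X(A+u)^{-1}\big]du=\sum_{i,j}|X_{ij}|^2\,\frac{\log a_i-\log a_j}{a_i-a_j},$$
where the ratio is $1/a_i$ if $a_i=a_j$. The squared norm decreases in $A$ and is homogeneous of degree $-1$ in $A$. Let $B$ be the projection of $\check\rho+s$, in this norm, onto the convex set $\{B:A/2\le B\le2A\}$. We report $B/\operatorname{tr}B$.

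Suppose (7) holds. By $\log x\le x-1$ and Taylor's formula for $\operatorname{tr}X\log X$,
$$D\Big(\rho\,\Big\|\,\frac B{\operatorname{tr}B}\Big)\le\int_0^1(1-u)\,\|\rho-B\|^2_{(1-u)B+u\rho}\,du\le\|\rho-B\|_B^2\le2\|\rho-B\|_A^2 .$$
Since $\rho+s$ belongs to the convex set and $a_i\ge s/2$,
$$\|\rho-B\|_A\le\|\check\rho-\rho\|_A+\sqrt{2ds}.$$

Next, $\frac{x+1}{x-1}\log x\le2+|\log x|$ for $x>0$. Also, by Jensen's inequality, (6) and $\operatorname{tr}A\le2(1+ds)$,
$$\sum_{i,j}\Big|\log\frac{a_i}{a_j}\Big|\le2d\sum_i\log\frac{2a_i}s\le2d^2\log\Big(4+\frac4{ds}\Big)\le Cd^2\kappa .$$
Hence $\mathbb E\|\check\rho-\rho\|_A^2\le Cd^3\kappa/n$. By (6), the event (7) contributes at most $Cd^3\kappa/n$ to the risk.

In every case the reported state is at least $s/(32d)$. So the loss never exceeds $\log(32n)\le C(d+\kappa)$. As $K\le C(d+\kappa)$, the failure event contributes at most
$$C(d+\kappa)^2e^{-3(d+\kappa)}\le Cd^3/n.\qquad∎$$

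### E. Proof of Theorem 7

The upper bounds follow from Corollary 5, Theorem 6 and Markov's inequality.

For the lower bounds, let $m=\min\{r,\lfloor d/2\rfloor\}$, and let $\rho=P/m$ be a uniformly random $m$-sparse state. Put $L=e^{17}$ and assume $\epsilon\le1/(16L)$. Set
$$s_0=\frac{2\epsilon}{d-m},\qquad z=\frac{2m\epsilon}{\log\frac{d-m}{4m\epsilon}} .$$
Let $Q=Q_{s_0}$ if this projector has rank at most $(d+m)/2$, and let $Q=0$ otherwise. Define $T=U^\dagger QU$ and
$$Z=\sum_{i\le m}(1-T_{ii})=\operatorname{tr}P(I-Q).$$

Suppose $D(\rho\|\sigma_Y)\le\epsilon$, and recall that $Q_s$ decreases in $s$. In Lemma 1, the levels $s\le s_0$ give $s_0\operatorname{tr}(I-P)Q_{s_0}\le\epsilon$. Hence $Q=Q_{s_0}$. The levels $s_0\le s\le1/(2m)$ give $\frac Z{2m}\log\frac1{2ms_0}\le\epsilon$, that is, $Z\le z$. So $\Pr(Z\le z)\ge1/2$.

Choose a continuously differentiable $\phi$ with values in $[0,1]$, equal to $1$ on $[0,z]$ and to $0$ on $[Lz,\infty)$, with $|x\phi'(x)|\le1/16$. For $i\le m<j$ we have $\partial_{ij}Z=-T_{ij}$. Therefore
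$$-\sum_{i\le m<j}\partial_{ij}\big(\phi(Z)T_{ji}\big)=\phi(Z)\big[m(d-\operatorname{tr}Q)-dZ\big]+\phi'(Z)\sum_{i\le m<j}|T_{ij}|^2 .\tag{8}$$
Where $\phi(Z)>0$, we have $dZ\le dLz\le m(d-m)/4$, so the square bracket is at least $m(d-m)/4$. The last sum is at most $Z$. Thus the expectation of (8) is at least
$$\frac{m(d-m)}8-\frac1{16}\ge\frac{m(d-m)}{16}.$$
By Lemma 8 and the Cauchy–Schwarz inequality, it is at most $\sqrt{Lz(d-m)n/b}$. Hence
$$n\ge\frac{b\,m^2(d-m)}{256Lz}\ge c\,\frac{b\,md}\epsilon\log\frac d{m\epsilon}.$$
Taking $b=1$ and $b=m$ gives all three lower bounds. ∎

## V. Discussion

The value in Corollary 5 has a simple heuristic explanation. Against an $m$-sparse state, let the experimenter choose an atom of dimension $m$ and spread her estimate uniformly inside and outside it. Suppose a mass $\delta$ of the state leaks out of the atom. As in [1, Lemma 6], her best loss is the binary entropy of $\delta$ plus $\delta\log\frac{d-m}m$.

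Each of the $m(d-m)$ pairs of directions across the boundary leaks about $1/n$. So $\delta\approx m(d-m)/n$, and the loss is about $\delta\log(n/m^2)$. Classically the basis is known, a pmf's support has no orientation to estimate, and no such logarithm appears. With single-copy measurements, the $m$ pairs that share a light direction must also share the available information, which multiplies the leak by $m$.

Some questions are not settled here. We do not identify the coefficient of $d^2/n$ in Corollary 5, and that corollary does not cover $n<md\log(ed/m)$. For single-copy strategies, the leading constant is open. For such strategies under a general rank constraint we prove only the lower bound of Theorem 7, which meets the upper bound of [5] up to logarithmic factors.

## Appendix A. Proofs of Lemmas 8 and 9

**Proof of Lemma 8:** Write the POVM as $M_y\,\nu(dy)$, where the finite measure $\nu$ is its trace. Let $\tilde M=(U^\dagger)^{\otimes n}M_yU^{\otimes n}$. The joint density of $(U,Y)$ is $p=\operatorname{tr}\tilde M\Lambda^{\otimes n}$.

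Invariance of Haar measure gives $\iint\partial_{ij}(pg)=0$. So the stated inequality holds with $F_{ij}=\iint_{p>0}|\partial_{ij}p|^2/p$, provided that $\partial_{ij}p$ vanishes where $p$ does.

For $X=e_je_i^\dagger$ we have $X\Lambda-\Lambda X=\frac{\alpha_i-\alpha_j}{\alpha_i}X\Lambda$. Hence
$$\partial_{ij}p=\operatorname{tr}\tilde M\,\Gamma\Lambda^{\otimes n},\qquad\Gamma=\frac{\alpha_i-\alpha_j}{\alpha_i}\sum_{l=1}^nX^{(l)},$$
where $X^{(l)}$ acts on copy $l$. By the Cauchy–Schwarz inequality,
$$|\partial_{ij}p|^2\le p\,\operatorname{tr}\tilde M\,\Gamma\Lambda^{\otimes n}\Gamma^\dagger .$$
This verifies the proviso. Integrating over $y$ gives
$$F_{ij}\le\operatorname{tr}\Gamma\Lambda^{\otimes n}\Gamma^\dagger=\frac{n(\alpha_i-\alpha_j)^2}{\alpha_i},$$
since the cross terms vanish by $\operatorname{tr}X\Lambda=0$. For the $m$-sparse spectrum this is $n/m$, which settles the case $b=1$.

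For a single-copy strategy, $p=\prod_l\operatorname{tr}\tilde M_l\Lambda$. Here $\tilde M_l$ is the rotated POVM density at step $l$, given the past, with respect to its trace measure $\nu_l$. For the $m$-sparse spectrum and $i\le m<j$,
$$\frac{\partial_{ij}p}p=\sum_l\frac{(\tilde M_l)_{ij}}{\sum_{k\le m}(\tilde M_l)_{kk}} .$$
A numerator vanishes whenever its denominator does, and $\int(\tilde M_l)_{ij}\,d\nu_l=0$. So, given $U$, the summands are martingale differences. Using $|(\tilde M_l)_{ij}|^2\le(\tilde M_l)_{ii}(\tilde M_l)_{jj}$, we get
$$\sum_{i\le m}F_{ij}\le\frac1m\sum_l\mathbb E\int(\tilde M_l)_{jj}\,d\nu_l=\frac nm .\qquad∎$$

**Proof of Lemma 9:** The operators in (2) are positive, since $\Pi_\lambda$ commutes with $W^{\otimes n}$. By Wick's formula, $\int W^{\otimes n}d\gamma$ is the sum of the permutation operators $\pi$, weighted by $r^{\mathrm{cycles}(\pi)}$. By the Frobenius character formula, this sum acts on the range of $\Pi_\lambda$ as $n!\,s_\lambda(1^r)/f_\lambda$. So (2) integrates to $\sum_\lambda\Pi_\lambda$.

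Put $X=\Psi^\dagger V$. The density of the outcome with respect to $\gamma$ is
$$\frac1{n!}\sum_\lambda\frac{f_\lambda^2}{s_\lambda(1^r)}\,s_\lambda(XX^\dagger)=\frac1{n!}\int|\operatorname{tr}XU'|^{2n}\,dU',$$
where $U'$ is Haar distributed on the $r\times r$ unitaries. The equality follows from $(\operatorname{tr}XU')^n=\sum_\lambda f_\lambda s_\lambda(XU')$ and Schur orthogonality.

Both $\gamma$ and $W$ are invariant under $V\mapsto VU'$. Hence $W$ has the same law as under
$$\frac1{n!}\,|\operatorname{tr}\Psi^\dagger V|^{2n}\,\gamma(dV),$$
which is a probability measure. This reweighting affects only the component of $V$ along the unit vector $\Psi$, whose squared modulus acquires the density $t^ne^{-t}/n!$. The phase of that component can be removed, because $N$ is circular and $W$ does not depend on a global phase. ∎

## Appendix B. Proof of (7)

Let $s_k=2^{-k}$ and $A_0=I$. We maintain the invariant $A_k/2\le\rho+s_k\le2A_k$, which holds for $k=0$. The procedure aborts if $s_k/2\le A_k\le4$ ever fails; this cannot happen while the invariant holds.

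In round $k=0,\dots,K-1$, put $\Phi=(s_k/2)^{1/2}A_k^{-1/2}\le I$. Measure $n_k=\lceil C_1d(d+\kappa)2^k/4\rceil$ copies with the POVM consisting of $I-\Phi^2$ and $d\,\Phi vv^\dagger\Phi\,\mathrm{Unif}(dv)$, where $v$ ranges over unit vectors. All rounds together use at most $n/2$ copies.

Record $X=(d+1)vv^\dagger-I$ on outcome $v$, and $X=0$ on the remaining outcome. Then $\mathbb EX=\Phi\rho\Phi$. Under the invariant, the trace $\tau$ of this matrix is at most $ds_k$.

For a unit vector $u$, the uniform average of $|u^\dagger v|^{2l}$ is $l!/(d(d+1)\cdots(d+l-1))$. Hölder's inequality, applied to each eigenvector of $\Phi\rho\Phi$, therefore gives
$$\mathbb E|u^\dagger Xu|^l\le\tau\big((l+1)!+1\big)\le\tau\,2^l\,l!,\qquad l\ge2 .$$
Let $\bar X$ be the sample mean. Apply Bernstein's inequality at each point of a $1/4$-net of the unit sphere, of size at most $9^{2d}$ [16]. For $C_1$ large enough, this yields
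$$\Pr\big(\|\bar X-\Phi\rho\Phi\|>s_k/16\big)\le2\cdot9^{2d}\,e^{-cn_ks_k/d}\le e^{-3(d+\kappa)} .$$

Set $\tilde\rho=\Phi^{-1}\bar X\Phi^{-1}$ and $A_{k+1}=\tilde\rho+s_{k+1}$. Outside the exceptional event,
$$\pm(\tilde\rho-\rho)\le A_k/8\le(\rho+s_{k+1})/2 ,$$
so the invariant holds at $k+1$. The procedure returns $A=A_K$, and a union bound over the rounds completes the proof. ∎
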